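\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{op}[thm]{Open Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title[Balls are uniformly homeomorphic to spheres]
{Balls are uniformly homeomorphic to spheres in
infinite-dimensional Banach spaces of finite cotype}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the closed unit ball of a Banach space $X$ is uniformly
homeomorphic to its unit sphere whenever $X$ contains an
infinite-dimensional subspace of finite cotype or, more generally, has a
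finite Krivine exponent. This answers a question of Benyamini for all
infinite-dimensional superreflexive spaces, and also for the
Gowers--Maurey space, where no bi-Lipschitz homeomorphism exists. For
every infinite-dimensional Banach space $X$ the theorem applies to $X$ or
to $X^*$. Under the same hypothesis the open unit ball can be deleted
from $X$ by a uniform homeomorphism which is the identity outside a
larger ball. Moreover, the unit ball is uniformly homogeneous, has a
uniformly continuous involution without approximate fixed points, and is
uniformly homeomorphic to the unit ball of each closed hyperplane.
\end{abstract}

\maketitle

\section{Introduction and main results}

In a finite-dimensional normed space the unit sphere $S_X$ is not even a
retract of the closed unit ball $B_X$. In the Hilbert space $\ell_2$ the
two sets are homeomorphic, as Klee showed in \cite{Kl1}. Much work has
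gone into finding out how regular the maps behind such phenomena can be.
Benyamini and Sternfeld \cite{BS} constructed a Lipschitz retraction of
$B_X$ onto $S_X$ in every infinite-dimensional space. Azagra and
Jim\'enez-Sevilla \cite{AJ} proved that, if such a space has a smooth
bump function, then a closed twisted tube can be deleted from it by a
diffeomorphism which is the identity outside $B_X$, and they derived
smooth counterexamples to Brouwer's theorem from this fact.

Neither result gives a homeomorphism with metric control in both
directions. Benyamini \cite[Problem 2.2]{B} asked whether $B_X$ and $S_X$
are bi-Lipschitz homeomorphic, or at least uniformly homeomorphic, when
$X$ is infinite-dimensional. He observed that the Lipschitz question has
a negative answer in the space of Gowers and Maurey \cite{GM}: a
G\^ateaux derivative of the homeomorphism would embed that space linearly
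into a hyperplane. So it is the uniform question that may have a general
answer.

The first positive results are very recent. Hamad \cite{H} has proposed a
bi-Lipschitz homeomorphism for Hilbert spaces, and a uniform one for
spaces with a complemented copy of $\ell_p$, $p<\infty$ (we follow the
account in \cite{Z}). Zhang \cite{Z} obtained a bi-Lipschitz
homeomorphism for spaces with a complemented copy of $c_0$ or of
$\ell_p$, $p\neq2$. The Hilbert case also gives the uniform statement for
spaces whose spheres are uniformly homeomorphic to $S_{\ell_2}$, such as
those of finite cotype with an unconditional basis \cite{OS}. But there
are superreflexive spaces whose spheres do not even embed uniformly into
a Hilbert space \cite{CW}.

Here we give a construction which requires no complemented subspace, no
unconditional structure and no comparison with Hilbert space. All spaces
are real, and they need not be separable. A family of scalars is
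\emph{$N$-sparse} if it has at most $N$ nonzero terms. Let us call
$p\in[1,\infty]$ a \emph{Krivine exponent} of $X$ if there is $C\geq1$
such that for every $N$ some infinite sequence $(e_n)$ in $X$ satisfies
\begin{equation}\label{kriv}
\|a\|_p\leq\Big\|\sum_n a_ne_n\Big\|\leq C\|a\|_p
\qquad\text{for all $N$-sparse $a$.}
\end{equation}
The sequence may depend on $N$. By Krivine's theorem every
infinite-dimensional Banach space has such an exponent (see section 4).
We only ask that one of them be finite.

\begin{thm}\label{main}
Let $X$ be a Banach space with a finite Krivine exponent. Then $B_X$,
$S_X$ and $S_X\times[-1,1]$ are uniformly homeomorphic.
\end{thm}

\begin{cor}\label{classes}
The ball $B_X$ is uniformly homeomorphic to the sphere $S_X$
\begin{itemize}
\item[(1)] if $X$ contains an infinite-dimensional subspace of finite
cotype; in particular, if $X$ is infinite-dimensional and superreflexive,
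or contains a copy of some $\ell_p$, $p<\infty$;
\item[(2)] if $X$ is the Gowers--Maurey space;
\item[(3)] for at least one of $X=E$ and $X=E^*$, whenever $E$ is an
infinite-dimensional Banach space.
\end{itemize}
\end{cor}

By (2), ``uniformly'' cannot be replaced with ``bi-Lipschitz'' in theorem
\ref{main}. The same construction yields a uniform counterpart of the
deleting theorem of \cite{AJ}.

\begin{thm}\label{delete}
Let $X$ be a Banach space with a finite Krivine exponent. Then there is a
uniform homeomorphism of $X$ onto $\{x\in X:\|x\|\geq1\}$ which fixes
every $x$ with $\|x\|\geq2$.
\end{thm}

Both theorems are proved in section 2. Section 3 contains applications to
homogeneity, involutions and hyperplanes. In section 4 we prove corollary
\ref{classes} and describe the spaces whose only Krivine exponent is
$\infty$. We do not settle Benyamini's question for all of those.

\section{The proofs}

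The idea is to write a message on each point of the sphere. We will move
a point $x$ very slightly, in a way that depends on a parameter $v$, so
that $v$ can be read from the new point by someone who does not know $x$.
This is impossible in finite dimensions, where a continuous map of the
sphere which is close to the identity is onto. Once it can be done, the
sphere is able to absorb a whole auxiliary factor $L$, and the room
available in $L$ lets us absorb an interval and then shrink one end of
the cylinder $S_X\times[-1,1]$ to a point.

The passage from messages to homeomorphisms is modelled on Toru\'nczyk's
characterization of Hilbert cube manifolds \cite{T} (see also \cite{E}).
From that theory we borrow Bing's shrinking method \cite{Bi}, Klee's
trick for extending homeomorphisms \cite{Kl2}, and the idea of isolating
a face and stretching its collar. We prove all the uniform versions that
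we need.

We write $S=S_X$ and abbreviate ``uniformly continuous'' to u.c. Products
carry the maximum metric. Bijections $h_z$ of a metric space $M$, indexed
by a metric space $D$, form a \emph{uniform family} if
$(z,m)\mapsto(z,h_z(m))$ is a uniform homeomorphism of $D\times M$. For
instance,
$$
\sigma_u(x)=\frac{x+u}{\|x+u\|}\qquad(x\in S,\ \|u\|\leq 1/4)
$$
defines a uniform family on $S$. Indeed, for $y\in S$ the convex function
$t\mapsto\|ty-u\|$ takes the value $1$ at a unique $t>0$. This $t$ lies
in $[3/4,5/4]$, and from there on the slope is at least $3/5$. So $t$ and
$\sigma_u^{-1}(y)=ty-u$ are Lipschitz in $(u,y)$. Note that
$\|\sigma_u(x)-x\|\leq2\|u\|$.

A map $k:D\to X$ will be called \emph{sparse} if
$$
k(z)=\sum_n\kappa(z)_n\,x_n,
$$
where $(x_n)$ is a bounded sequence in $X$, the \emph{coefficient map}
$\kappa:D\to\ell_1$ is u.c., and for some $K$ all values of $\kappa$ are
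$K$-sparse probability vectors. It is enough that they be $K$-sparse,
nonnegative and uniformly bounded, since we may rescale and add the zero
vector to the sequence. Thus sparseness is preserved under multiplication
by a bounded nonnegative u.c.\ function, and under precomposition with a
u.c.\ map.

The hypothesis on $X$ enters only through the following result.

\begin{thm}\label{mark}
Let $X$ have a finite Krivine exponent, let $P$ be a bounded set of
$K$-sparse vectors in $\ell_1$, and let $0<\eps\leq1/4$. There are a
sparse map $k:S\times P\to\eps B_X$ and $\delta>0$ such that
$$
\|\sigma_{k(x,v)}(x)-\sigma_{k(y,v')}(y)\|\geq\delta
$$
for all $x,y\in S$ and all $v,v'\in P$ with $\|v-v'\|_1\geq\eps$.
\end{thm}

We postpone its proof to the end of the section, and first deduce
theorems \ref{main} and \ref{delete} from it.

\begin{center}
{\bf Messages that can be read exactly.}
\end{center}

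Call a set $Z\subset S$ \emph{avoidable} if for every $\eps\in(0,1/4]$
there is a sparse map $k:S\to\eps B_X$ such that
$\{\sigma_{k(x)}(x):x\in S\}$ is at positive distance from $Z$.

\begin{lem}\label{exact}
Let $P\neq\emptyset$ and $\eps$ be as in theorem \ref{mark}. There are
sparse maps $k_j:S\times P\to X$, with coefficient maps $\kappa_j$ and
with $\sum_j\sup\|k_j\|\leq\eps$, such that $k=\sum_jk_j$ and
$s(x,v)=\sigma_{k(x,v)}(x)$ have the following properties.
\begin{itemize}
\item[(a)] The vector $v$ and each $\kappa_j(x,v)$ are determined by
$s(x,v)$, and they are u.c.\ functions of it.
\item[(b)] The set $s(S\times P)$ is avoidable.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $k_1,\dots,k_{j-1}$ have been defined, and put
$$
y_{j-1}=x+k_1+\dots+k_{j-1},\quad
s_{j-1}=\frac{y_{j-1}}{\|y_{j-1}\|},\quad
u_j=(v,\kappa_1,\dots,\kappa_{j-1}).
$$
These are u.c.\ functions of $(x,v)$. The values of $u_j$ form a bounded
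set of uniformly sparse vectors in an $\ell_1$-sum of copies of $\ell_1$.
Add to this set one finitely supported vector $*$ at distance at least
$1$ from it, and apply theorem \ref{mark} with a number $\eps_j>0$ such
that $\eps_j\leq2^{-j-1}\eps$ and $\eps_j\leq2^{-j-3}\delta_i$ for all
$i<j$. We obtain a sparse map $k_j'$ and $\delta_j>0$. Define
$k_j=\|y_{j-1}\|\,k_j'(s_{j-1},u_j)$. Then $\|k_j\|\leq2\eps_j$ and
$$
s_j=\sigma_{k_j'(s_{j-1},u_j)}(s_{j-1}).
$$
The choice of the $\eps_j$ gives $\|s-s_j\|\leq\delta_j/4$ for all $j$.
So if two values of $s$ are closer than $\delta_j/2$, the corresponding
values of $u_j$ are closer than $\eps_j$. Since $\eps_j\to0$, this proves
(a). The points $\sigma_{k_j'(x,*)}(x)$ are at distance at least
$\delta_j$ from the range of $s_j$, which proves (b).
\end{proof}

\begin{center}
{\bf The auxiliary factor.}
\end{center}

For a bounded family $a=(a_i)$ and $K\in\N$, set
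$$
a^*=\inf_{|F|\leq K}\,\sup_{i\notin F}|a_i|,\qquad
\tp_K(a)_i=\sgn(a_i)\,(|a_i|-a^*)^+ .
$$
The map $\tp_K$ is a retraction onto the $K$-sparse vectors. It is
$2$-Lipschitz for the supremum norm, hence Lipschitz from that norm to
the $\ell_1$ norm. This has the following consequence.
\begin{itemize}
\item[(E)] Every u.c.\ map from a subset of $S$ to the set of $K$-sparse
vectors of $\ell_1$ norm at most $r$ extends to a u.c.\ map from $S$ to
the same set.
\end{itemize}
Indeed, a bounded u.c.\ map has a concave modulus of continuity. Extend
each coordinate with this modulus by McShane's formula, apply $\tp_K$,
and retract radially onto the ball of radius $r$.

Let $L$ be the closed unit ball of $\ell_1(\N\times\N)$, with the metric
$$
d(a,b)=\sup_{i,n}\,2^{-i}|a_{i,n}-b_{i,n}|.
$$
It is complete by Fatou's lemma. We call $(a_{i,n})_n$ the $i$-th
\emph{row} of $a$. If $\e$ is one of the standard unit vectors, $a_\e$
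denotes the corresponding coordinate of $a$. Note that
$d(a,\pm\e)\leq1\mp a_\e$. For an increasing piecewise linear
homeomorphism $\omega$ of $[-1,1]$, put
\begin{equation}\label{theta}
\Theta_{\e,\omega}(a)=\omega(a_\e)\,\e+
\frac{1-|\omega(a_\e)|}{1-|a_\e|}\,(a-a_\e\e).
\end{equation}
The quotient extends to a positive continuous function of
$a_\e\in[-1,1]$. Hence $\Theta_{\e,\omega}$ is a uniform homeomorphism of
$L$ which fixes $\pm\e$, and its inverse is $\Theta_{\e,\omega^{-1}}$.

A subset of $L$ is \emph{tight} if for every $\eta>0$ there is $K$ such
that each of its members is within $\ell_1$ distance $\eta$ of a
$K$-sparse vector supported in the first $K$ rows.

\begin{lem}\label{reflect}
Let $m:D\to L$ be u.c.\ with tight range, and assume that $\|m(z)\|_1=1$
and $m(z)_\e=0$ for all $z$. There is a uniform family of involutions
$R_z$ of $L$ with $R_z(\pm\e)=\pm m(z)$, such that $R_z$ only changes
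coordinates in the supports of $\e$ and $m(z)$. If $v\in L$ vanishes on
these supports, then $R_z(\frac{v+\e}2)=\frac{v+m(z)}2$.
\end{lem}

\begin{proof}
The Mazur map $a\mapsto\hat a=\sgn(a)|a|^{1/2}$ is a uniform
homeomorphism of $L$ onto the unit ball of $\ell_2(\N\times\N)$, when the
latter is also given the metric $d$. Let $R_z$ correspond under this map
to the orthogonal reflection
$$
b\longmapsto b-\langle b,\e-\hat m(z)\rangle\,(\e-\hat m(z)).
$$
Only the joint uniform continuity needs a proof. By tightness, for every
$\eta>0$ there is $K$ such that
$$
|\langle b,\hat m(z)\rangle|\leq\sqrt\eta\,\|b\|_2+K2^Kd(b,0)
\qquad(b\in\ell_2,\ z\in D).
$$
So the functionals $\langle\cdot,\hat m(z)\rangle$ are uniformly
equicontinuous on the ball for $d$. Since
$\|\hat m(z)-\hat m(z')\|_2^2=2\langle\hat m(z)-\hat m(z'),\hat
m(z)\rangle$, the same estimate shows that $\hat m$ is u.c.\ for the
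$\ell_2$ norm. The assertion follows.
\end{proof}

The next lemma stores a sum of sparse maps in $L$.

\begin{lem}\label{store}
Let $k_j:D\to X$ be sparse maps with coefficient maps $\kappa_j$ and
$\sum_j\sup\|k_j\|\leq\eps$. Let $J\in\N$ and $0<c\leq1$. Let $m(z)\in L$
vanish in the first $J$ rows and have $2^{-j}\kappa_j(z)$ as its row
$J+j$, for $j\geq1$. Then $m$ is u.c., its range is tight, and
$\|m(z)\|_1=1$. There is a u.c.\ map $A:L\to\eps B_X$, independent of the
first $J$ rows, such that
$$
A(c\,m(z))=\sum_jk_j(z)\qquad(z\in D),
$$
and which vanishes within some positive distance of $\{a\in L:a\leq0\}$.
\end{lem}

\begin{proof}
The assertions about $m$ are clear. Write
$k_j(z)=\sum_n\kappa_j(z)_nx_{j,n}$, where $\kappa_j(z)$ is $K_j$-sparse.
Let $\rho_j$ be the radial retraction of $X$ onto the ball of radius
$\sup\|k_j\|$, and let $a^{(i)}$ denote the $i$-th row of $a$. Put
$$
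A(a)=\chi(a)\sum_j\rho_j\Big(\sum_n
\tp_{K_j}\big(2^ja^{(J+j)}/c\big)_n\,x_{j,n}\Big),
$$
where $\chi(a)=\min\{1,(4K_1c^{-1}\sup_na_{J+1,n}-1)^+\}$. The series
converges uniformly and its terms are u.c. We have $\chi(c\,m(z))=1$,
because some entry of $\kappa_1(z)$ is at least $1/K_1$.
\end{proof}

Let $\pi:S\times L\to S$ be the projection. A uniform homeomorphism $h$
of $S\times L$ is \emph{vertical} if $\pi h=\pi$. A \emph{shear} is a map
$(x,a)\mapsto(\sigma_{A(a)}(x),a)$, where $A:L\to\frac14B_X$ is u.c.; it
is a uniform homeomorphism, and its \emph{size} is $\sup\|A\|$. We say
that $h$ has \emph{cost} at most $\eps$ if it is a finite composition of
vertical maps and of shears whose sizes add up to at most $\eps$. In that
case $\|\pi h-\pi\|\leq2\eps$ everywhere.

\begin{lem}\label{push}
Let $\e$ be a standard unit vector and let $k:S\to\eps B_X$ be sparse,
with $\eps\leq1/4$. There are a uniform homeomorphism $G$ of $S\times L$
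of cost at most $\eps$ and $\rho\in(0,1)$ such that $G$ is the identity
on $\{a_\e\geq1-\rho\}$ and $\pi G(x,-\e)=\sigma_{k(x)}(x)$ for all $x$.
\end{lem}

\begin{proof}
Apply lemma \ref{store} to $k,0,0,\dots$, with $c=1$ and with $J$ beyond
the row of $\e$. Lemma \ref{reflect}, applied to $-m$, gives a vertical
involution $R(x,a)=(x,R_x(a))$ with $R_x(\pm\e)=\mp m(x)$. Take
$G=R\Sigma R$, where $\Sigma$ is the shear given by $A$. We have
$A(R_x(-\e))=k(x)$, and $A(R_x(a))=0$ for all $x$ once $d(a,\e)$ is small
enough.
\end{proof}

We can now make the whole factor $L$ readable from the sphere.

\begin{prop}\label{shrink}
For every $\eps\in(0,1/4]$ there are a uniform homeomorphism $H$ of
$S\times L$ of cost at most $\eps$ and $\delta\in(0,\eps)$ such that
$$
\|\pi H(x,a)-\pi H(y,b)\|<\delta\quad\Longrightarrow\quad d(a,b)<\eps.
$$
\end{prop}

\begin{proof}
Fix an integer $n>6/\eps$. For $a\in L$, let $a^\sharp$ be obtained by
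deleting all but the first $n$ rows of $a$ and applying $\tp_n$ to the
remaining family. Put $\nu(a)=\|a^\sharp\|_1$, and
$v(a)=a^\sharp/\nu(a)$ when $\nu(a)>0$. The map $a\mapsto a^\sharp$ is
u.c.\ from $L$ to $\ell_1$, and
\begin{equation}\label{sharp}
\|a-a^\sharp\|_1\leq1-\nu(a),\quad d(a,a^\sharp)\leq\frac1n,\quad
\|a-v(a)\|_1\leq2(1-\nu(a)).
\end{equation}
The set $V=\{\nu=1\}$ consists of the $n$-sparse vectors of norm one
supported in the first $n$ rows, so it contains every $v(a)$. Let $P$ be
the set of $n$-sparse vectors of norm at most $2$ supported in these
rows. Take $k_j,\kappa_j,k,s$ from lemma \ref{exact} for $P$ and
$\eps/2$. The set $Z=s(S\times V)$ is avoidable. Fix two different
standard unit vectors $\e,\e'$ in row $n+1$.

\smallskip
\emph{Step 1. There is $h_1$ of cost at most $\eps/2$ such that}
\begin{equation}\label{face}
h_1(x,v)=(s(x,v),\e)\qquad(x\in S,\ v\in V).
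\end{equation}
Take $m$ and $A$ from lemma \ref{store}, with $D=S\times P$, $J=n+1$ and
$c=1/2$. We compose four maps and follow the point $(x,v)$.

First apply $\mathrm{id}\times\Theta_{\e',\omega}$ with $\omega(0)=1/2$.
This gives $(x,\frac{v+\e'}2)$. Next apply
$(x,a)\mapsto(x,R_{(x,2a^\sharp)}(a))$, where the $R_z$ come from lemma
\ref{reflect} for $m$ and $\e'$. This map does not change $a^\sharp$, so
it is a vertical involution. It gives $(x,\frac{v+m(x,v)}2)$. Then apply
the shear given by $A$, to obtain $(s(x,v),\frac{v+m(x,v)}2)$.

By lemma \ref{exact}(a), the vectors $v/2$ and $2^{-j-1}\kappa_j(x,v)$
are u.c.\ functions of $z=s(x,v)\in Z$. Extend each of them to $S$ by
(E), keeping its sparseness and its bound in norm. Place the first in the
first $n$ rows, and the others in the rows $n+1+j$. Add the nonnegative
multiple of $\e'$ which makes the norm equal to one. The result is a
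u.c.\ map $w:S\to L$ with tight range, $\|w(z)\|_1=1$, $w(z)_\e=0$, and
$w(s(x,v))=\frac{v+m(x,v)}2$ for $v\in V$. Lemma \ref{reflect} gives a
vertical map which sends $(z,w(z))$ to $(z,\e)$. This is our fourth map.

\smallskip
\emph{Step 2. We separate the levels of $\nu$.}
Choose $\delta_0>0$ such that $\|s(x,v)-s(y,v')\|<5\delta_0$ implies
$\|v-v'\|_1<1/n$. By \eqref{sharp} and \eqref{face} there is
$\nu_1\in(0,1)$ such that
\begin{equation}\label{near}
\|\pi h_1(x,a)-s(x,v(a))\|\leq\delta_0\qquad\text{if }\nu(a)\geq\nu_1.
\end{equation}
For $j=1,\dots,n-1$ we construct $h_{j+1}=G_jh_j$, $\delta_j>0$ and
$\nu_{j+1}\in(\nu_j,1)$ with the following properties. The map $G_j$
fixes $S\times\{\e\}$ pointwise, so that $h_{j+1}$ still satisfies
\eqref{face}. Its cost is at most
$\eps_j=\min\{\eps,\delta_0,\dots,\delta_{j-1}\}/(2n)$. Finally,
\begin{equation}\label{levels}
\dist(\pi h_{j+1}(x,a),Z)\ \begin{cases}
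\geq4\delta_j&\text{if }\nu(a)\leq\nu_j,\\
\leq\delta_j&\text{if }\nu(a)\geq\nu_{j+1}.
\end{cases}
\end{equation}

Suppose that $h_j$ and $\nu_j$ are given. Since $\nu$ and $h_j^{-1}$ are
u.c., the set $T=h_j(S\times\{\nu\leq\nu_j\})$ is at distance greater
than some $r\in(0,1)$ from $h_j(S\times V)=Z\times\{\e\}$. As $Z$ is
avoidable, lemma \ref{push} provides a map $G$ of cost at most
$\min\{\eps_j,r/4\}$, fixing $S\times\{\e\}$ pointwise, such that
$\pi G(S\times\{-\e\})$ is at positive distance from $Z$. By uniform
continuity the same is true of $\pi G(S\times\{a_\e\leq-1+\eta\})$ for
some $\eta\in(0,1)$. Put
$$
G_j=G\circ(\mathrm{id}\times\Theta_{\e,\omega}),
\qquad\text{where }\omega(1-r)=-1+\eta.
$$
If $(x,a)\in T$, then $\dist(x,Z)>r$ or $d(a,\e)>r$. In the first case
$\dist(\pi G_j(x,a),Z)\geq r/2$. In the second case $a_\e\leq1-r$, so
$\Theta_{\e,\omega}(a)_\e\leq-1+\eta$. Hence $\pi G_j(T)$ is at a
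positive distance $4\delta_j$ from $Z$. The second line of \eqref{levels}
holds for $\nu_{j+1}$ close to $1$, by \eqref{sharp} and \eqref{face}.

\smallskip
\emph{Step 3. We stretch the levels.}
Let $\omega$ now be an increasing piecewise linear homeomorphism of
$[0,1]$ with $\omega(\nu_j)=j/(n+1)$ for $1\leq j\leq n$. Define
$$
\Omega(a)=\frac{\omega(\nu(a))}{\nu(a)}\,a^\sharp+
\frac{1-\omega(\nu(a))}{1-\nu(a)}\,(a-a^\sharp).
$$
Both quotients extend to positive continuous functions of $\nu\in[0,1]$.
From the definition of $\tp_n$ we have
$(\alpha a^\sharp+\beta(a-a^\sharp))^\sharp=\alpha a^\sharp$ for all
$\alpha,\beta>0$. Therefore $\Omega$ is a uniform homeomorphism of $L$,
whose inverse is given by the same formula with $\omega^{-1}$. It
satisfies $\nu\circ\Omega=\omega\circ\nu$ and preserves $v(a)$.

The map $H=h_n\circ(\mathrm{id}\times\Omega^{-1})$ has cost at most
$\eps$. Take $0<\delta<\min\{\eps,\delta_0,\dots,\delta_{n-1}\}$, and
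suppose that $\|\pi h_n(x,a)-\pi h_n(y,b)\|<\delta$. We have to show that
$d(\Omega(a),\Omega(b))<\eps$.

The bounds on the costs give $\|\pi h_n-\pi h_{j+1}\|\leq\delta_j$ for
$0\leq j<n$. So, by \eqref{levels}, no interval $[\nu_j,\nu_{j+1}]$ with
$1\leq j<n$ lies between $\nu(a)$ and $\nu(b)$. Consequently
$$
|\omega(\nu(a))-\omega(\nu(b))|\leq2/(n+1).
$$
If $\nu(a)$ and $\nu(b)$ are both at least $\nu_1$, then \eqref{near} and
the choice of $\delta_0$ give $\|v(a)-v(b)\|_1<1/n$, and so
$\|\Omega(a)^\sharp-\Omega(b)^\sharp\|_1\leq3/n$. Otherwise
$\|\Omega(a)^\sharp\|_1+\|\Omega(b)^\sharp\|_1\leq4/n$. In either case
\eqref{sharp} yields $d(\Omega(a),\Omega(b))\leq6/n<\eps$.
\end{proof}

\begin{center}
{\bf Proof of theorems \ref{main} and \ref{delete}.}
\end{center}

A map between metric spaces is an \emph{$\eps$-map} if there is
$\delta>0$ such that any two points whose images are closer than $\delta$
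are at distance at most $\eps$. Bing's criterion takes the following
form.

\begin{lem}\label{bing}
Let $f:M\to M'$ be a u.c.\ surjection between complete metric spaces.
Suppose that for every $\eps>0$ there is a uniform homeomorphism $H$ of
$M$ such that $fH$ is an $\eps$-map and is within $\eps$ of $f$
everywhere. Then, for a suitable sequence $(H_n)$ of these
homeomorphisms, the maps $f_n=fH_n\cdots H_1$ converge uniformly to a
uniform homeomorphism of $M$ onto $M'$.
\end{lem}

\begin{proof}
Suppose that $H_1,\dots,H_{n-1}$ are fixed. By taking $\eps$ small we can
make $f_n$ as close to $f_{n-1}$ as we wish, and also make it a
$1/n$-map, say with constant $\delta_n$. We arrange that the successive
changes are summable, and that those after the $n$-th step add up to less
than $\delta_n/3$. The limit is then u.c., and it is a $1/n$-map for
every $n$. So it is injective with a u.c.\ inverse, and its range is
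closed. The range is dense because each $f_n$ is onto.
\end{proof}

We apply the lemma three times.

\smallskip
\emph{First, $S\times L$ is uniformly homeomorphic to $S$.} With $H$ as
in proposition \ref{shrink}, $\pi H$ is a $5\eps$-map within $2\eps$ of
$\pi$.

\smallskip
\emph{Second, there is a uniform homeomorphism
$\Psi:S\times L\to S\times[-1,1]$ whose second coordinate is $a_\e$.}
Here $\e$ is a fixed standard unit vector. Relabelling one row identifies
$L_0=\{b\in L:b_\e=0\}$ isometrically with $L$. So proposition
\ref{shrink} gives a homeomorphism $H$ of $S\times L_0$ and a number
$\delta<\eps$. Write the points of $L$ as $a=t\e+(1-|t|)b$ with
$b\in L_0$. Let $\theta:[-1,1]\to[0,1]$ be continuous, equal to $1$ for
$|t|\leq1-\eps$ and to $0$ for $|t|\geq1-\eps/2$.

Replace each vertical factor $(x,b)\mapsto(x,g_x(b))$ of $H$ with
$$
(x,a)\longmapsto(x,\ t\e+(1-|t|)g_x(b)),
$$
and each shear $(x,b)\mapsto(\sigma_{A(b)}(x),b)$ with
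$(x,a)\mapsto(\sigma_{\theta(t)A(b)}(x),a)$. These are uniform
homeomorphisms of $S\times L$. Indeed, for each $\eta>0$ the vector $b$
is a u.c.\ function of $a$ on $\{|t|\leq1-\eta\}$, and the remaining
points of $L$ are within $\eta$ of $\e$ or $-\e$.

The resulting composition $H'$ preserves $t$, moves $x$ by at most
$2\eps$, and acts as $H$ on each level with $|t|\leq1-\eps$. Let
$f(x,a)=(x,a_\e)$. Then $fH'$ is within $2\eps$ of $f$, and it is a
$5\eps$-map with constant $\delta$. For two points on levels with
$|t|\leq1-\eps$ this follows from proposition \ref{shrink}. In the
remaining case both points have $1-|t|<2\eps$. Lemma \ref{bing} gives
$\Psi$, and its second coordinate is $a_\e$ because every $H'$ preserves
$a_\e$. In particular $S\times[-1,1]$ is uniformly homeomorphic to $S$.

\smallskip
\emph{Third, we shrink the bottom of the cylinder.} By lemma \ref{exact}
some point $x_0\in S$ is avoidable. So lemma \ref{push} gives $G$ and
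$\rho$ such that $G$ is the identity on $\{a_\e\geq1-\rho\}$, and
$W=\pi G(S\times\{-\e\})$ is at positive distance from $x_0$.

Fix $\eps\in(0,1)$. Conjugate $G$ by
$\mathrm{id}\times\Theta_{\e,\omega}$, where $\omega(1-\rho)=-1+\eps/2$.
We get a uniform homeomorphism $G'$ which is the identity on
$\{a_\e\geq-1+\eps/2\}$, and therefore
$$
G'(S\times\{-\e\})\subset W\times\{a_\e<-1+\eps/2\}.
$$

There is a uniform family $(\Lambda_\theta)_{0\leq\theta\leq1}$ on $S$
with $\Lambda_0=\mathrm{id}$ and
$\operatorname{diam}\Lambda_1(W)\leq\eps$. To see this, identify $S$
radially with the unit sphere of $\mathbb{R}x_0\oplus_1Y$, where $Y$ is a
closed hyperplane not containing $x_0$. Use formula \eqref{theta} on this
sphere, with $x_0$ in place of $\e$ and
$(1-\theta)\mathrm{id}+\theta\omega_1$ in place of $\omega$. The
$x_0$-coordinate is bounded away from $1$ on $W$, so a suitable
$\omega_1$ carries $W$ as close to $-x_0$ as we wish.

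Follow $G'$ with the map $(x,a)\mapsto(\Lambda_{\theta(a_\e)}(x),a)$,
where now $\theta:[-1,1]\to[0,1]$ is continuous, equal to $1$ on
$[-1,-1+\eps/2]$ and to $0$ on $[-1+\eps,1]$. Conjugate the result by
$\Psi$. We obtain a uniform homeomorphism $g$ of $S\times[-1,1]$ such
that
$$
g(x,t)=(x,t)\ \text{ for }t\geq-1+\eps,\qquad
\operatorname{diam}g(S\times\{-1\})\leq\eps.
$$
Consider the surjection $f(x,t)=\frac{1+t}2x$ onto $B_X$. Clearly
$fg^{-1}$ is within $\eps$ of $f$. Two points with sufficiently close
images under $f$ are either close to each other or both close to
$S\times\{-1\}$. Since $g$ is u.c., it follows that $fg^{-1}$ is a
$2\eps$-map. Lemma \ref{bing} gives a uniform homeomorphism
$F:S\times[-1,1]\to B_X$, and theorem \ref{main} is proved.

All the maps $g$ fix $S\times\{1\}$ pointwise, so $F(x,1)=x$. Hence
$$
y\longmapsto2F\big(y/\|y\|,\,2\|y\|-3\big)
$$
is a uniform homeomorphism of $\{1\leq\|y\|\leq2\}$ onto $2B_X$ which is
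the identity on $2S$. Extend it by the identity to $\{\|y\|\geq1\}$. The
extension and its inverse are u.c., because two nearby points on opposite
sides of $2S$ are both near a point of $2S$. The inverse is the map
required in theorem \ref{delete}. \qed

\begin{center}
{\bf Where to write a message.}
\end{center}

It remains to prove theorem \ref{mark}. We will attach to each $x\in S$ a
distribution of mass on the vectors $e_n$, and write the message at a
place where this mass is small. We begin by improving \eqref{kriv}.

\begin{lem}\label{coord}
Let $p\in[1,\infty]$ be a Krivine exponent of $X$. Assume that $X$
contains no copy of $\ell_1$, or else that it contains one and $p=1$.
Then there is $C$ such that for every $N$ some sequence $(e_n)$ satisfies
\eqref{kriv} and
\begin{equation}\label{lower}
\|a1_F\|_p\leq\Big\|\sum_na_ne_n\Big\|
\qquad(a\text{ finitely supported},\ |F|\leq N).
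\end{equation}
In the first case the sequence can be taken weakly null.
\end{lem}

\begin{proof}
The second case is trivial. In the first, take a sequence satisfying
\eqref{kriv} for $2N$. By Rosenthal's $\ell_1$ theorem we may assume that
it is weakly Cauchy. The differences $u_n=e_{2n}-e_{2n-1}$ are weakly
null and satisfy \eqref{kriv} for $N$, with constant $2C$. Every
seminormalized weakly null sequence has a subsequence $(u_n')$ such that
$\|\sum_{n\in F}a_nu_n'\|\leq3\|\sum_na_nu_n'\|$ whenever
$|F|\leq\min F$ (see \cite{O}). Discard its first $N$ terms and multiply
by $3$.
\end{proof}

If $X$ contains $\ell_1$, then $1$ is a Krivine exponent of $X$. So from
now on we may fix $p<\infty$ and $C$ as in lemma \ref{coord}.

The span of the $e_n$ need not be complemented, so linear extensions of
the coordinate functionals may be large at very many indices at once. We
correct them by subtracting an approximate Chebyshev centre in each
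coset, a classical device for making uniformly continuous selections.

\begin{lem}\label{mass}
Let $K\in\N$ and $\tau>0$. There are a sequence $(e_n)$ satisfying
\eqref{kriv} for $K$-sparse vectors, a u.c.\ map $\mu:S\to\ell_1$ with
$\mu\geq0$ and $\|\mu\|_1\leq1$, and $\delta>0$ with the following
property. If $x,y\in S$, $0<t\leq2$, $a$ is finitely supported and
$\|x-ty-\sum a_ne_n\|\leq\delta$, then
$$
|a_n|\leq4\mu(x)_n^{1/p}+8\mu(y)_n^{1/p}+20\tau\qquad\text{for all }n.
$$
\end{lem}

\begin{proof}
Take $(e_n)$ from lemma \ref{coord} with $N>\max\{K,(7/\tau)^p\}$, and
let $Y$ be its closed span. Hahn--Banach extensions of the coordinate
functionals define an operator $T:X\to\ell_\infty$ with $\|T\|\leq1$, and
$\|1_FTy\|_p\leq\|y\|$ for $y\in Y$ and $|F|\leq N$. In particular, for
$y\in7B_Y$ fewer than $N$ coordinates of $Ty$ exceed $\tau$ in absolute
value. The convex function
$$
\Phi(y)=\sum_n\phi((Ty)_n),\qquad\phi(s)=\big((|s|-\tau)^+\big)^2,
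$$
is thus bounded on $7B_Y$, and so it is Lipschitz on $6B_Y$, say with
constant $\ell$. As $\phi''=2$ outside $[-\tau,\tau]$, we have
$\frac12(\phi(s+h)+\phi(s-h))-\phi(s)\geq(h-\tau)^2$ for $h\geq\tau$.
Therefore, for $y,y'\in6B_Y$,
\begin{equation}\label{convex}
\|T(y-y')\|>4\tau\ \Longrightarrow\
\Phi\Big(\frac{y+y'}2\Big)\leq\frac{\Phi(y)+\Phi(y')}2-\tau^2.
\end{equation}

For a coset $\xi\in X/Y$ of norm one, put $D_\xi=\xi\cap3B_X$ and
$$
r_\xi(u)=\sup_{u'\in D_\xi}\Phi(u-u')\qquad(u\in D_\xi).
$$
Choose $u(\xi)\in D_\xi$ with $r_\xi(u(\xi))<\inf r_\xi+\tau^2/2$. By
\eqref{convex}, every $u\in D_\xi$ with $r_\xi(u)<\inf r_\xi+\tau^2$
satisfies $\|T(u-u(\xi))\|\leq4\tau$, since otherwise $r_\xi$ would be
smaller than its infimum at the midpoint of $u$ and $u(\xi)$.

Let $\xi,\xi'$ have norm one, with $\|\xi-\xi'\|<\beta$. Each point $u$
of $D_\xi$ is within $6\beta$ of a point of $D_{\xi'}$, and vice versa.
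Indeed, choose $u_1,u_2\in\xi'$ with $\|u-u_1\|<\beta$ and
$\|u_2\|\leq2$, and take $(u_1+\beta u_2)/(1+\beta)$. The values of
$r_\xi$ and $r_{\xi'}$ at points within $6\beta$ of each other thus
differ by at most $12\ell\beta$, and so do their infima. If
$24\ell\beta\leq\tau^2/2$, we may apply the previous paragraph to a point
of $D_\xi$ within $6\beta$ of $u(\xi')$. We get
$\|Tu(\xi)-Tu(\xi')\|\leq4\tau+6\beta$. As $\|u(\xi)\|\leq3$, there is a
constant $M_0$ such that
$$
\|Tu(\xi)-Tu(\xi')\|\leq4\tau+M_0\|\xi-\xi'\|
\qquad(\|\xi\|=\|\xi'\|=1).
$$

Extend $u$ to $X/Y$ by positive homogeneity, with $u(0)=0$, and define
$$
c(x)=T\big(x-u(x+Y)\big)\qquad(x\in X).
$$
This map is positively homogeneous, $c(x+y)=c(x)+Ty$ for $y\in Y$, and
$c(S)\subset T(4B_Y)$. With $M=2M_0+4$, the last estimate gives
\begin{equation}\label{jump}
\|c(x)-c(x')\|_\infty\leq4\tau+M\|x-x'\|\qquad(x\in S,\ x'\in X).
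\end{equation}
The functions $\varrho_n(x)=\inf_{x'\in S}(|c(x')_n|+M\|x-x'\|)$ are
$M$-Lipschitz on $S$, and $|c(x)_n|-4\tau\leq\varrho_n(x)\leq|c(x)_n|$.
Put
$$
\mu(x)_n=\big(\tfrac14(\varrho_n(x)-\tau)^+\big)^p.
$$
Since $c(x)\in T(4B_Y)$, the vector $\mu(x)$ is $N$-sparse and has norm
at most one. Its coordinates are uniformly equicontinuous, so $\mu$ is
u.c.\ into $\ell_1$. Also $|c(x)_n|\leq4\mu(x)_n^{1/p}+5\tau$. Finally
let $\delta=\tau/M$. For $x,y,t,a$ as in the statement, \eqref{jump}
gives $\|c(x)-t\,c(y)-a\|_\infty\leq5\tau$, and the required inequality
follows.
\end{proof}

Next we choose, in a uniformly continuous way, a few indices which carry
almost no mass. We regard nonnegative elements of $\ell_1$ as measures,
and we identify all countably infinite index sets with one another.

\begin{lem}\label{hide}
For every $\eta>0$ there are $K\in\N$ and a u.c.\ map $w$ from the
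positive cone of $\ell_1$ to the $K$-sparse probability vectors such that
$q(\supp w(q))\leq\eta$ whenever $\|q\|_1\leq2$.
\end{lem}

\begin{proof}
Lin and Sternfeld \cite{LS} proved that every noncompact closed convex
subset of a Banach space has a Lipschitz self-map $g$ with
$\inf\|g(q)-q\|>0$. We apply this to
$Q=\{q\in c_0:q\geq0,\ \|q\|_1\leq1\}$, with the \emph{supremum} norm.
Say $\|g(q)-q\|_\infty\geq2c$ on $Q$, where $0<c<1$.

Let $q$ be a probability vector on $\{0\}\cup\N$, and let $q'$ be its
restriction to $\N$. Let $f(q)$ be the probability vector on
$\{0\}\cup\N$ with $f(q)_n=(g(q')_n-c)^+$ for $n\geq1$. It has at most
$1+1/c$ nonzero entries, so $f$ is Lipschitz for the $\ell_1$ norm.
Moreover $\|f(q)-q\|_1\geq c$, and hence
$$
\|(f(q)-q)^+\|_1=\|(q-f(q))^+\|_1\geq c/2.
$$
The normalization $w_0(q)$ of $(f(q)-q)^+$ is therefore Lipschitz in $q$
and uniformly sparse, and $q(\supp w_0(q))\leq\theta:=1-c/2$.

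Call $r\in(0,1)$ admissible if for every $\eta>0$ there is a u.c.\ map
$w$ on the positive cone, whose values are uniformly sparse probability
vectors, such that
$$
q(\supp w(q))\leq r\|q\|_1+\eta.
$$
The number $\theta$ is admissible: add $\eta$ to one fixed coordinate of
$q$, normalize, and apply $w_0$.

If $r$ is admissible, so is $r^2$. Indeed, let $w'$ work for $r$ and
$\eta/2$, with $K'$-sparse values, and let $w''$ work for $r$ and
$\eta/(2K')$. For $q$ on $\N\times\N$, with rows $q^{(i)}$ and row sums
$\bar q_i$, put
$$
w(q)_{i,j}=w'(\bar q)_i\;w''(q^{(i)})_j.
$$
This map is u.c., its values are uniformly sparse probability vectors,
and
$$
q(\supp w(q))\leq\sum_{i\in\supp w'(\bar q)}
\Big(r\bar q_i+\frac\eta{2K'}\Big)\leq r^2\|q\|_1+\eta.
$$
So there are arbitrarily small admissible numbers, which proves the
lemma.
\end{proof}

\begin{center}
{\bf Proof of theorem \ref{mark}.}
\end{center}

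The vectors $e_n$ will be indexed by triples. The first index of a
message is a place that $x$ leaves empty, the second records where $x$ is
heavy, and the third records $v$.

Put $\gamma=(\eps/C)^p$ and $C_1=48^p$, and choose $\eta>0$ so small that
\begin{equation}\label{eta}
\gamma(\gamma/C_1-3\eta)>(2C_1+1)\eta.
\end{equation}
Let $w$ be given by lemma \ref{hide} for this $\eta$, with $K_1$-sparse
values. For $q\geq0$ with $\|q\|_1\leq1$, let $r(q)$ be the probability
vector obtained from $((q_n-\eta/K_1)^+)_n$ by adding the missing mass to
the first coordinate. It is $K_2$-sparse for any integer
$K_2\geq1+K_1/\eta$, and $r$ is Lipschitz.

Let $h=\eps/(4K)$. For $v\in P$ and a finitely supported sequence $g$
with entries in $h\mathbb{Z}$, put
$$
\lambda(v)_g=\prod_n\big(1-|v_n-g_n|/h\big)^+.
$$
Then $\lambda(v)$ is a $2^K$-sparse probability vector on a countable
set, and it is a Lipschitz function of $v$. If $\|v-v'\|_1\geq\eps$, then
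$\|v-v'\|_\infty\geq2h$, so $\lambda(v)$ and $\lambda(v')$ have disjoint
supports.

Set $K'=2^KK_1K_2$ and choose $\tau>0$ with $K'(120\tau)^p\leq\eta$. Take
$(e_n)$, $\mu$ and $\delta$ from lemma \ref{mass} for $K'$ and $\tau$,
and relabel the indices by $\N^3$. Let $\alpha(x)$ and $\beta(x)$ be the
first and second marginals of the measure $\mu(x)$. Define
$$
\zeta(x,v)=\gamma\;w\big(\alpha(x)+\beta(x)\big)\otimes
r(\alpha(x))\otimes\lambda(v),\qquad
k(x,v)=\sum_{n\in\N^3}\zeta(x,v)_n^{1/p}e_n.
$$
The measure $\zeta(x,v)$ is $K'$-sparse, has mass $\gamma$, and is a
u.c.\ function of $(x,v)$. So $k$ is sparse, and
$\|k\|\leq C\gamma^{1/p}=\eps$. The set
$W_x=\supp w(\alpha(x)+\beta(x))$ has at most $K_1$ elements, and
\begin{equation}\label{empty}
\alpha(x)(W_x)\leq\eta,\qquad\beta(x)(W_x)\leq\eta.
\end{equation}

We claim that the theorem holds with $\delta/2$. Suppose instead that
$\|v-v'\|_1\geq\eps$ and
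$\|\sigma_{k(x,v)}(x)-\sigma_{k(y,v')}(y)\|<\delta/2$. Write
$\zeta=\zeta(x,v)$ and $\zeta'=\zeta(y,v')$. Multiplying by
$\|x+k(x,v)\|$ we find $t\in[1/2,2]$ such that
$$
\Big\|x-ty-\sum_na_ne_n\Big\|<\delta,\qquad
a_n=t(\zeta_n')^{1/p}-\zeta_n^{1/p}.
$$
The supports of $\zeta$ and $\zeta'$ are disjoint, so lemma \ref{mass}
gives
$$
\max\{\zeta_n,\zeta_n'\}\leq(2|a_n|)^p\leq
C_1\big(\mu(x)_n+\mu(y)_n\big)+(120\tau)^p.
$$
Summing over the support of $\zeta$ or of $\zeta'$, we obtain for every
$E\subset\N^3$
\begin{equation}\label{dom}
\max\{\zeta(E),\zeta'(E)\}\leq C_1\big(\mu(x)(E)+\mu(y)(E)\big)+\eta.
\end{equation}

Take first $E=W_x\times\N\times\N$. Then $\zeta(E)=\gamma$, so
\eqref{empty} and \eqref{dom} give $\alpha(y)(W_x)\geq\gamma/C_1-2\eta$.
As $|W_x|\leq K_1$, it follows that
$$
r(\alpha(y))(W_x)\geq\gamma/C_1-3\eta.
$$
Now take $E=W_y\times W_x\times\N$. By the last inequality,
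$\zeta'(E)\geq\gamma(\gamma/C_1-3\eta)$. On the other hand,
$$
\mu(x)(E)\leq\beta(x)(W_x)\leq\eta,\qquad
\mu(y)(E)\leq\alpha(y)(W_y)\leq\eta.
$$
So \eqref{dom} contradicts \eqref{eta}. This proves theorem \ref{mark},
and completes the proofs of theorems \ref{main} and \ref{delete}. \qed

\section{Losing the boundary. Homogeneity, involutions and hyperplanes}

A retraction onto the sphere produces self-maps of the ball without fixed
points. A uniform homeomorphism does more, because it carries all the
symmetries of the sphere over to the ball. In particular the uniform
structure of the ball cannot tell its boundary from its interior.

\begin{cor}
Let $X$ have a finite Krivine exponent.
\begin{itemize}
\item[(1)] For all $x,y\in B_X$ there is a uniform homeomorphism of $B_X$
onto itself which takes $x$ to $y$.
\item[(2)] There is a uniformly continuous map $T:B_X\to B_X$ such that
$T\circ T=\mathrm{id}$ and $\inf_{x\in B_X}\|T(x)-x\|>0$.
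\end{itemize}
\end{cor}

\begin{proof}
Let $F:B_X\to S_X$ be a uniform homeomorphism. For (1), take a linear
automorphism $U$ of $X$ with $UF(x)=F(y)$, and conjugate the bi-Lipschitz
map $z\mapsto Uz/\|Uz\|$ by $F$. For (2), put $T(x)=F^{-1}(-F(x))$. Then
$\|F(T(x))-F(x)\|=2$ for all $x$, and $F$ is uniformly continuous.
\end{proof}

Nor does the ball notice the loss of finitely many dimensions. This is so
even in the Gowers--Maurey space, which is isomorphic to none of its
proper subspaces.

\begin{cor}
Let $X$ have a finite Krivine exponent, and let $Y$ be a closed subspace
of finite codimension. Then $B_X$, $S_X$, $B_Y$ and $S_Y$ are uniformly
homeomorphic.
\end{cor}

\begin{proof}
It is enough to treat $Y=\ker f$ with $0\neq f\in X^*$, and to check that
$Y$ inherits the exponent. Take a sequence satisfying \eqref{kriv} for
$2N$, and pass to a subsequence along which $f(e_n)$ converges. All but
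finitely many of the differences $e_{2n}-e_{2n-1}$ are within $1/(2N)$ of
vectors $y_n\in Y$. The vectors $2y_n$ satisfy \eqref{kriv} for $N$, with
constant $4C+1$.

Now $B_X$ is radially bi-Lipschitz homeomorphic to $B_Y\times[-1,1]$. By
theorem \ref{main} for $Y$, the latter is uniformly homeomorphic to
$S_Y\times[-1,1]$, and hence to $S_Y$ and to $B_Y$.
\end{proof}

\section{How many spaces are left out?}

Every infinite-dimensional Banach space has a Krivine exponent. This is
the theorem of Krivine \cite{Kr,Le} applied to a spreading model: there
is $p\in[1,\infty]$ such that for every $N$ some infinite block sequence
has all its $N$-term subsequences $2$-equivalent to the unit vector basis
of $\ell_p^N$. See \cite[Section 1]{AOST} for this formulation. The
spaces to which our theorems do not apply are thus of a special kind.

\begin{prop}\label{left}
Let $X$ be an infinite-dimensional Banach space without a finite Krivine
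exponent.
\begin{itemize}
\item[(1)] For every infinite-dimensional closed subspace $Y$ there is
$C$ such that, for each $N$, $Y$ contains a weakly null sequence
satisfying \eqref{kriv} with $p=\infty$.
\item[(2)] The dual $X^*$ has Krivine exponent $1$.
\end{itemize}
\end{prop}

\begin{proof}
An exponent of $Y$ is an exponent of $X$. So $Y$ has exponent $\infty$
and contains no copy of $\ell_1$, and (1) follows from lemma \ref{coord}.
For (2), take the sequence given by that lemma for $p=\infty$. By
\eqref{lower} its coordinate functionals extend to functionals $f_n$ on
$X$ of norm at most one. Testing on $\sum\sgn(a_n)e_n$ gives
$\|a\|_1/C\leq\|\sum a_nf_n\|\leq\|a\|_1$ for all $N$-sparse $a$.
\end{proof}

\begin{proof}[Proof of corollary \ref{classes}]
A space of finite cotype does not contain the spaces $\ell_\infty^N$
uniformly. So (1) and (3) follow from proposition \ref{left} and theorem
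\ref{main}. In the Gowers--Maurey space, successive blocks satisfy
$$
\Big\|\sum_{i=1}^Nx_i\Big\|\geq\frac1{\log_2(N+1)}\sum_{i=1}^N\|x_i\|
$$
(see \cite{GM}). A seminormalized weakly null sequence has subsequences
which are arbitrarily small perturbations of successive blocks. So the
conclusion of proposition \ref{left}(1) fails for large $N$, and this
proves (2).
\end{proof}

\begin{rem}
{\em The space $c_0$ has no finite Krivine exponent, but it is covered by
the preprint \cite{Z}, as is every space with a complemented copy of
$c_0$. A real Banach space which contains $c_0$ and does not contain
$\ell_1$ has such a copy \cite{DF}. Together with these two results,
corollary \ref{classes} shows that $B_X$ and $S_X$ are uniformly
homeomorphic whenever $X$ contains $c_0$ or some $\ell_p$, complemented
or not.}
\end{rem}

A counterexample to Benyamini's question would therefore contain no copy
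of $c_0$, although each of its infinite-dimensional subspaces would
contain sequences that imitate the basis of $c_0$ on all sets of any
prescribed size. Tsirelson's original space has these two properties. Our
proof of theorem \ref{mark} does not apply to such spaces, because the
estimate \eqref{dom} relies on the additivity of $p$-th powers. The rest
of section 2 uses only the conclusion of that theorem.

\begin{op}
{\em Let $X$ be an infinite-dimensional Banach space which contains no
copy of $c_0$ and whose only Krivine exponent is $\infty$. Must $B_X$ be
uniformly homeomorphic to $S_X$?}
\end{op}

The shrinking process gives no useful modulus of continuity, which leaves
a second question.

\begin{op}
{\em If $X$ is infinite-dimensional and superreflexive, is there a
homeomorphism of $B_X$ onto $S_X$ which is H\"older continuous in both
directions?}
\end{op}

\end{document}
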